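# A short proof that qcb₀ spaces can be defined by strictly positive induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Køber proved that every strictly positive operation Γ on qcb₀ spaces has a fixed point, obtained from a least fixed point construction in domain theory and independent of how the parameters are represented. We give a short proof. The main difficulty, admissibility of the least fixed point, is settled by one application of Kleene's fixed point theorem to all lifting problems at once. We also show that the fixed point is the initial Γ-algebra in QCB₀, which Køber left open.

## 1. Introduction

A *qcb₀ space* is a $T_0$ quotient of a countably based space. An operation on such spaces is *strictly positive* if it is built from the identity and constants by sums, products and exponentiation by a fixed space. The basic example is $\Gamma Y=C+Y^P$.

**Previous results.** Køber [8, Theorem 3.5] proved the following.

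> Every strictly positive operation Γ on qcb₀ spaces has a fixed point $X\cong\Gamma X$. It is defined by a least fixed point construction in domain theory. Up to homeomorphism, it is independent of the admissible standard domain representations used for the parameters.

His 47-page paper contains the only proof of this statement that I know. The proof has four stages:

1. Construct transfinite inductive limits in a category of domains with partial equivalence relations.
2. Show that these limits are compatible with passing to dense parts.
3. Prove admissibility by mapping the least fixed point into a function space, and inverting this map by means of adjoints and decorated evaluation trees.
4. Prove independence by a transfinite construction of weak isomorphisms.

Related work gives recursive types and free algebras in topological domain theory [2, 3], and inductive types in realizability categories [4] (see [9] for recent applications). An inductive type in a realizability category does not come with a proof of admissibility, and that is the difficulty here.

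**What is new.** We prove the full theorem without these four stages and without using any result of [8]. The proof, in Sections 3–5, consists of two structural inductions, the induction principle of a least relation, and two uses of Kleene's theorem. It also gives more:

- The parameters may have arbitrary admissible representations, provided those of the exponents are dense.
- The fixed point is an initial algebra in QCB₀. This answers the question raised at the end of Section 3 of [8].

Section 6 checks that our least fixed point is the same object as Køber's.

**The idea.** A representation is admissible if certain continuous maps lift through it. The usual proof that sums, products and exponentials preserve admissibility (Schröder [10], Hamrin [7]) builds new lifts from old ones. We observe that this recipe makes sense for arbitrary candidate lifts, that it is Scott-continuous in them, and that it preserves correctness point by point. So the recipe has a fixed point, and this fixed point is correct by induction.

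Two other ingredients are standard in realizability: defining an inductive type by a least relation, and realizing its recursor by a fixed point (compare [4, 5]).

## 2. Definitions and statement

### Spaces

"Space" means sequential topological space. Countably based spaces and their quotients are sequential. Sequential spaces form a cartesian closed category with sums, and the full subcategory QCB₀ of qcb₀ spaces is closed under these operations [6, 10].

Convergence in a product is componentwise. The exponential $Y^P$ consists of the continuous maps $P\to Y$, and
$$g_n\to g\ \text{ in } Y^P\quad\iff\quad g_n(p_n)\to g(p)\ \text{ whenever } p_n\to p. \tag{1}$$

Strictly positive operations are given by the grammar
$$\Gamma::=\mathrm{Id}\mid C\mid \Gamma_0+\Gamma_1\mid\Gamma_0\times\Gamma_1\mid\Gamma_1^{\,P},$$
where the parameters $C$ and $P$ are qcb₀ spaces. Each Γ is a functor on spaces. We read $\Gamma_1^{\,\emptyset}$ as the one-point constant, so exponents are nonempty.

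### Domains

A *domain* is a countably based Scott domain with its Scott topology. An example is the powerset $\mathcal P\omega$. We use these textbook facts [1, 11].

- Domains are closed under separated sums, products and function spaces $[B\to E]$. Products carry the product topology, and evaluation and currying are continuous.
- A nonempty closed subset of a domain is a domain, and its Scott topology is the subspace topology.
- (Kleene) A Scott-continuous self-map of a directed-complete poset with a least element has a fixed point.
- Let $F$ be a functor on domains built from the identity, constants, $+$, $\times$ and $[B\to-]$. Its action $k\mapsto Fk$ on continuous maps is Scott-continuous, and the equation $D\cong FD$ has a canonical least solution.

### Namings

A *naming* $\varepsilon:E\rightharpoonup Y$ is a continuous map from a subspace $\operatorname{dom}\varepsilon$ of a domain $E$ to a space $Y$. **It need not be onto.** If $\varepsilon(e)=y$, we say that $e$ *names* $y$. The kernel $\ker\varepsilon$ relates two elements when they name the same point. It is a *per*, that is, a symmetric and transitive relation on $E$.

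Given another naming $\varepsilon':E'\rightharpoonup Y'$, a continuous map $k:E\to E'$ *tracks* $f:Y\to Y'$ *from* $\varepsilon$ *to* $\varepsilon'$ if $k(e)$ names $f(y)$ whenever $e$ names $y$.

A *probe* of $Y$ is a naming $\varphi:T\rightharpoonup Y$ with $\operatorname{dom}\varphi$ dense in $T$. A naming $\varepsilon:E\rightharpoonup Y$ is *admissible* if every probe $\varphi$ has a *lift*: a continuous $k:T\to E$ such that $k(t)$ names $\varphi(t)$ for all $t\in\operatorname{dom}\varphi$. Admissible namings are exactly the countably based admissible domain representations of [7, 8].

We quote just one fact about them, which the statement of Køber's theorem already presupposes. *Every nonempty qcb₀ space has an admissible naming with dense domain*, for instance its standard representation (Hamrin [7]). The empty naming of the empty space is vacuously admissible.

### The construction

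Fix Γ. Choose an admissible naming $\alpha:A\rightharpoonup C$ for each constant, and an admissible naming $\beta:B\rightharpoonup P$ with dense domain for each exponent. Replacing each $C$ by $A$ and each $P$ by $B$ turns Γ into a functor $F$ on domains.

A per $S$ on a domain $E$ gives a per $FS$ on $FE$ in the usual way:

- For the identity it is $S$, and for a constant it is $\ker\alpha$.
- For sums and products it is defined componentwise. The bottom of a sum is related to nothing.
- For an exponential, $u,v\in[B\to F_1E]$ are related iff $(u(b),v(b'))\in F_1S$ for all $(b,b')\in\ker\beta$.

Let $D$ be the least solution of $D\cong FD$, and identify $FD$ with $D$ along this isomorphism. Then $S\mapsto FS$ is a monotone map on the complete lattice of pers on $D$. By the Knaster–Tarski theorem there is a least per $R$ with $FR\subseteq R$, and it satisfies $FR=R$. Give
$$X=\{d\in D: d\,R\,d\}/R$$
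the quotient topology, and let $\delta:D\rightharpoonup X$ be the quotient map.

**Theorem.** *For every strictly positive Γ and every choice of namings as above:*

1. *The naming δ is admissible, $X$ is a qcb₀ space, and $D\cong FD$ induces a homeomorphism $c:X\to\Gamma X$.*
2. *$(X,c^{-1})$ is an initial Γ-algebra in QCB₀. That is, for every qcb₀ space $Y$ and continuous $a:\Gamma Y\to Y$, there is exactly one continuous $f:X\to Y$ with $f=a\circ\Gamma f\circ c$.*
3. *Up to homeomorphism, $X$ is independent of the chosen namings.*

## 3. Three elementary lemmas

**Lemma 1.** *Let $\varepsilon:E\rightharpoonup Y$ be admissible. If $y_n\to y$ in $Y$, these points have names $e_n\to e$. Moreover, ε is a quotient map onto $Y$, and $Y$ is qcb₀.*

*Proof.* The one-point compactification $\mathbb N\cup\{\infty\}$ is countably based and $T_0$, so it embeds in $\mathcal P\omega$. It is dense in its closure there. Thus a convergent sequence together with its limit is a probe, and a lift gives the required names.

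In particular ε is onto. If $\varepsilon^{-1}V$ is open in $\operatorname{dom}\varepsilon$, then lifting sequences shows that $V$ is sequentially open, hence open. So ε is a quotient map.

Suppose that $y\ne y'$ have the same neighbourhoods. Then all $2^{2^{\aleph_0}}$ maps $\mathcal P\omega\to\{y,y'\}$ are probes, and their lifts are distinct. But the domain $[\mathcal P\omega\to E]$ has at most $2^{\aleph_0}$ elements. So $Y$ is $T_0$. ∎

For any naming $\varepsilon:E\rightharpoonup Y$, define $\Gamma\varepsilon:FE\rightharpoonup\Gamma Y$ by recursion on Γ. It is ε for the identity and α for a constant, and it acts componentwise on sums and products. For an exponential,
$$u\in[B\to F_1E]\ \text{ names }\ g\in(\Gamma_1Y)^P\quad\iff\quad u\text{ tracks }g\text{ from }\beta\text{ to }\Gamma_1\varepsilon .$$

**Lemma 2.**

(a) *$\Gamma\varepsilon$ is a naming, and $\ker\Gamma\varepsilon=F(\ker\varepsilon)$.*

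(b) *If $k$ tracks a continuous map $f$ from ε to ε′, then $Fk$ tracks $\Gamma f$ from $\Gamma\varepsilon$ to $\Gamma\varepsilon'$. In particular, if ε is a restriction of ε′, then $\Gamma\varepsilon$ is a restriction of $\Gamma\varepsilon'$.*

*Proof.* We use induction on Γ. All cases except the exponential are immediate. For that case put $\varepsilon_1=\Gamma_1\varepsilon$, and note that Lemma 1 applies to β.

(a) Since β is onto, $u$ names at most one $g$. Two names of the same $g$ are clearly related by $F(\ker\varepsilon)$. Conversely, let $u$ and $v$ be related. Then $\varepsilon_1u$ and $\varepsilon_1v$ are defined and equal on $\operatorname{dom}\beta$, and they are constant on the fibres of β. Since β is a quotient map, they induce a continuous $g$, which both $u$ and $v$ name.

For continuity, let $u_n\to u$ be names of $g_n$ and $g$, and let $p_n\to p$ in $P$. Choose names $b_n\to b$ of $p_n$ and $p$. Then $u_n(b_n)\to u(b)$, and applying $\varepsilon_1$ gives $g_n(p_n)\to g(p)$. So $g_n\to g$ by (1).

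(b) If $u$ tracks $g$, then by the induction hypothesis $F_1k\circ u$ tracks $\Gamma_1f\circ g$. The last assertion is the case where $k$ and $f$ are identities. ∎

By Lemma 2(a), the naming $\Gamma\delta:D\rightharpoonup\Gamma X$ has kernel $FR=R=\ker\delta$. Since δ is a quotient map, there is a **continuous injection** $c:X\to\Gamma X$ with
$$\Gamma\delta=c\circ\delta. \tag{2}$$

For $G\subseteq X$, let $\delta_G:D\rightharpoonup X$ be the restriction of δ to $\delta^{-1}G$. Its image is $G$.

**Lemma 3 (induction).** *Suppose that $G\subseteq X$ contains every $x$ with $c(x)\in\operatorname{im}\Gamma(\delta_G)$. Then $G=X$.*

*Proof.* Let $S=\ker\delta_G\subseteq R$, and let $(d,d')\in FS$. Then $(d,d')\in FR=R$. By Lemma 2 and (2), $\Gamma(\delta_G)(d)$ is defined and equals $c(\delta(d))$. Hence $\delta(d)\in G$, and so $(d,d')\in S$. Thus $FS\subseteq S$. Since $R$ is least, $R\subseteq S$, and so $G=X$. ∎

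## 4. Admissibility and the fixed point

To avoid proper classes, we take the domains $T$ of probes from one fixed set. We require this set to contain the domains $B$ and an isomorphic copy of every domain, and to be closed under binary products and nonempty closed subsets. Such a set exists because domains have only a set of isomorphism types. These probes suffice to test admissibility.

A *lifter* from a space $Y$ to a domain $E$ is any family $L$ of continuous maps $L_\varphi:T\to E$, one for each probe $\varphi:T\rightharpoonup Y$. No further condition is imposed. Ordered pointwise, the lifters form a directed-complete poset with a least element,
$$\operatorname{Lift}(Y,E)=\prod_{\varphi:T\rightharpoonup Y}[T\to E].$$

Call $L$ *correct for* a naming $\varepsilon:E\rightharpoonup Y$ if, for every probe φ,
$$L_\varphi(t)\text{ names }\varphi(t)\quad\text{whenever }\varphi(t)\in\operatorname{im}\varepsilon .$$
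A naming that is onto and has a correct lifter is admissible.

**Lemma 4.** *For all $Y$ and $E$ there is a Scott-continuous map*
$$\operatorname{Lift}(Y,E)\to\operatorname{Lift}(\Gamma Y,FE),\qquad L\mapsto\Gamma L,$$
*with the following property. Whenever $L$ is correct for a naming $\varepsilon:E\rightharpoonup Y$,*

(a) *$\Gamma L$ is correct for $\Gamma\varepsilon$;*

(b) *if ε is onto, so is $\Gamma\varepsilon$.*

It is essential that the map $L\mapsto\Gamma L$ does not depend on ε.

*Proof.* We use induction on Γ, and write $L^i=\Gamma_iL$ and $\varepsilon_i=\Gamma_i\varepsilon$. Given a probe $\varphi:T\rightharpoonup\Gamma Y$, we define $(\Gamma L)_\varphi$ and check (a).

*Identity.* Take $L_\varphi$.

*Constant.* Take a lift of φ through α, chosen independently of $L$.

*Product.* The components $\varphi_0,\varphi_1$ of φ are probes. Put
$$(\Gamma L)_\varphi(t)=\big(L^0_{\varphi_0}(t),\,L^1_{\varphi_1}(t)\big).$$
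If $\varphi(t)$ has a name, so do both of its components, and (a) follows.

*Sum.* Let $\varphi_i$ be the restriction of φ to the preimage of the summand $\Gamma_iY$, and let $T_i$ be the closure of $\operatorname{dom}\varphi_i$ in $T$. If $T_i$ is nonempty, then $\varphi_i:T_i\rightharpoonup\Gamma_iY$ is a probe. By density $T=T_0\cup T_1$. So the open sets $U_i=T\setminus T_{1-i}$ are disjoint, and $U_i\subseteq T_i$. Put
$$(\Gamma L)_\varphi(t)=\begin{cases}\big(i,\,L^i_{\varphi_i}(t)\big)&\text{if }t\in U_i,\\ \bot&\text{if }t\notin U_0\cup U_1.\end{cases}$$
This map is continuous, because it is continuous on each open set $U_i$ and equals ⊥ elsewhere. Since $\operatorname{dom}\varphi_{1-i}$ is closed in $\operatorname{dom}\varphi$, we have $\operatorname{dom}\varphi_i\subseteq U_i$, and (a) follows.

*Exponential.* Define $\psi:T\times B\rightharpoonup\Gamma_1Y$ on the dense set $\operatorname{dom}\varphi\times\operatorname{dom}\beta$ by $\psi(t,b)=\varphi(t)(\beta(b))$. It is continuous by (1), so it is a probe. Put
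$$(\Gamma L)_\varphi(t)(b)=L^1_\psi(t,b).$$
Suppose that $g=\varphi(t)$ has a name $u$. For each $b\in\operatorname{dom}\beta$, the point $\psi(t,b)=g(\beta(b))$ has the $\varepsilon_1$-name $u(b)$. Since $L^1$ is correct for $\varepsilon_1$, this point is also named by $L^1_\psi(t,b)$. This says that $(\Gamma L)_\varphi(t)$ names $g$.

Directed suprema of lifters are computed pointwise, so each of these formulas is Scott-continuous in $L$.

For (b), only the exponential needs an argument. Let $g\in(\Gamma_1Y)^P$. Then $g\circ\beta$ is a probe. By the induction hypothesis $\varepsilon_1$ is onto and $L^1$ is correct for it, so $L^1_{g\circ\beta}$ names $g$. ∎

**Proof of part 1 of the Theorem.** If φ is a probe of $X$, then $c\circ\varphi$ is a probe of $\Gamma X$. Recall that $FD=D$. By Lemma 4 and Kleene's theorem, there is $L\in\operatorname{Lift}(X,D)$ such that
$$L_\varphi=(\Gamma L)_{c\circ\varphi}\qquad\text{for every probe }\varphi\text{ of }X. \tag{3}$$

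Let $G$ be the set of points at which $L$ works:
$$G=\{x\in X:\ L_\varphi(t)\text{ is a }\delta\text{-name of }x\text{ for all }\varphi,t\text{ with }\varphi(t)=x\}.$$
Then $L$ is correct for $\delta_G$, so $\Gamma L$ is correct for $\Gamma(\delta_G)$.

Suppose that $c(x)\in\operatorname{im}\Gamma(\delta_G)$ and $\varphi(t)=x$. By (3), $L_\varphi(t)$ is a $\Gamma(\delta_G)$-name of $c(x)$, and hence a $\Gamma\delta$-name of $c(x)$. By (2) and the injectivity of $c$, it is a δ-name of $x$. Thus $x\in G$, and Lemma 3 gives $G=X$.

So $L$ is correct for the surjection δ, and δ is admissible. By Lemma 4, $\Gamma\delta$ is also onto and has a correct lifter, so it is admissible too. By Lemma 1, $X$ is qcb₀ and $c\circ\delta=\Gamma\delta$ is a quotient map onto $\Gamma X$. Hence $c$ is an injective quotient map, that is, a homeomorphism. ∎

## 5. Initiality and independence

**Proof of part 2.** Let $Y$ be qcb₀ and let $a:\Gamma Y\to Y$ be continuous.

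*Existence.* Take an admissible naming $\varepsilon:E_0\rightharpoonup Y$. Adjoin a new top element to get a domain $E=E_0\cup\{\top\}$, and regard ε as a naming on $E$.

Let $K$ be the closure of $\operatorname{dom}\Gamma\varepsilon$ in $FE$. If $K$ is nonempty, then $a\circ\Gamma\varepsilon$ is a probe on $K$ and has a lift $K\to E_0$. Define $\hat a:FE\to E$ to be this lift on $K$ and ⊤ outside $K$. It is continuous because $K$ is closed, and it tracks $a$ from $\Gamma\varepsilon$ to ε.

By Kleene's theorem there is a continuous $k:D\to E$ with $k=\hat a\circ Fk$. For any naming $\gamma:D\rightharpoonup Z$ and continuous $f:Z\to Y$, Lemma 2(b) gives:
$$\text{if }k\text{ tracks }f\text{ from }\gamma\text{ to }\varepsilon,\text{ then }k\text{ tracks }a\circ\Gamma f\text{ from }\Gamma\gamma\text{ to }\varepsilon. \tag{4}$$

First apply (4) to $\gamma=\varepsilon\circ k$, defined on $k^{-1}(\operatorname{dom}\varepsilon)$, and to the identity of $Y$. It says that γ extends $a\circ\Gamma\gamma$. Hence
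$$F(\ker\gamma)=\ker\Gamma\gamma\subseteq\ker\gamma,$$
and so $R\subseteq\ker\gamma$. Since δ is a quotient map, $k$ therefore tracks a continuous map $f:X\to Y$ from δ to ε.

Now apply (4) to δ and this $f$. Together with (2), it gives $f\circ\delta=a\circ\Gamma f\circ c\circ\delta$. Hence $f=a\circ\Gamma f\circ c$.

*Uniqueness.* Let $f'$ be another solution. Put $G=\{x:f(x)=f'(x)\}$ and $\gamma=f\circ\delta_G=f'\circ\delta_G$. The identity of $D$ tracks both $f$ and $f'$ from $\delta_G$ to γ. By Lemma 2(b), it tracks both $\Gamma f$ and $\Gamma f'$ from $\Gamma(\delta_G)$ to $\Gamma\gamma$. So $\Gamma f$ and $\Gamma f'$ agree on $\operatorname{im}\Gamma(\delta_G)$. If $c(x)$ lies in this image, then
$$f(x)=a(\Gamma f(c(x)))=a(\Gamma f'(c(x)))=f'(x).$$
Lemma 3 gives $G=X$. ∎

**Proof of part 3.** The functor Γ on QCB₀ does not involve the chosen namings, and initial algebras are unique up to isomorphism. ∎

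## 6. Agreement with Køber's definition

The Theorem is now proved. Køber defines the least fixed point as an initial $F$-algebra in a particular category of domains with pers. We check that $(D,R)$ is that algebra. In this section domains need not be countably based.

His objects are pairs $(E,S)$ in which the per $S$ is *convex, local and complete* (clc). This means that every $S$-class is order-convex and has a greatest element. His morphisms $h:(E,S)\to(E',S')$ are the *equiembeddings*. These are the domain embeddings $h$, with projection $h^-$, such that
$$e\,S\,e'\ \Rightarrow\ h(e)\,S'\,h(e'),\qquad\qquad \big(e\,S\,e\ \text{ and }\ h(e)\,S'\,z\big)\ \Rightarrow\ e\,S\,h^-(z).$$

This definition makes sense for arbitrary pers. Equiembeddings are closed under composition. They are also preserved by $F$, by induction on $F$: we have $(Fh)^-=F(h^-)$, and both implications are checked componentwise or pointwise.

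**Proposition.** *If the kernels of the chosen namings are clc, as they are in [8], then $(D,R)$ is the initial $F$-algebra in Køber's category.*

*Proof.* Put $R_0=\emptyset$ and $R_{\xi+1}=FR_\xi$, and take unions at limit ordinals. This chain increases and eventually equals $R$.

*Universal property.* Let $g:(FE,FS)\to(E,S)$ be an equiembedding, where $S$ is any per. The least solution $D$ is the initial $F$-algebra among domains and embeddings [11]. So there is a unique embedding $h:D\to E$ with $h=g\circ Fh$.

By induction on ξ, the map $h:(D,R_\xi)\to(E,S)$ is an equiembedding. This is vacuous at $0$, follows from $h=g\circ Fh$ at successors, and passes to unions. Hence $h$ is an equiembedding of $(D,R)$.

*$R$ is clc.* Apply the preceding argument to $(E,S)=(D,R)$ and $g=h=\mathrm{id}$. It shows that every $R_\xi$-class is a whole $R$-class. So classes never grow, and being clc passes to limit stages. It remains to show that $F$ preserves clc pers, and only the exponential needs an argument.

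Let $u\in[B\to F_1E]$ be related to itself. Its class $[u]$ consists of the $v$ such that $v(b)\in[u(b)]$ for all $b\in\operatorname{dom}\beta$. So $[u]$ is order-convex. Let $m_b$ be the greatest element of $[u(b)]$.

By density, each compact $p\in B$ lies below some $b\in\operatorname{dom}\beta$, and for every such $b$ the set $\{v(p):v\in[u]\}$ is bounded by $m_b$. Let $w(p)$ be the supremum of this set. The continuous extension of the monotone map $w$ to $B$ is an upper bound of $[u]$. It satisfies $u(b)\sqsubseteq w(b)\sqsubseteq m_b$ for $b\in\operatorname{dom}\beta$, so $w\in[u]$ by convexity. Thus $[u]$ has a greatest element. ∎

Isomorphic objects of this category have homeomorphic quotients. Hence $X$ is Køber's fixed point, and parts 1 and 3 of the Theorem give [8, Theorem 3.5] in full.

His main technical theorem, that the *dense part* of the least fixed point is admissible [8, §2.6], follows as well. For nonempty $X$, the dense part is the closure of $\operatorname{dom}\delta$ in $D$. Every lift of a probe takes its values there, since it is continuous and maps a dense set into $\operatorname{dom}\delta$. For empty $X$ there are no probes.
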